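\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fD}{\mathit{fD}}
\newcommand{\sk}{\mathit{sk}}
\newcommand{\Arc}{\mathcal{A}(S,R)}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}

\title{Cusp-Skew and Fractional Dehn Twists: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmalian showed that the skew of a cusp of a fibred hyperbolic 3-manifold agrees with the fractional Dehn twist coefficient of the monodromy, up to an error controlled by translation distance in the arc graph. We give a short proof. The prongs of the stable lamination single out preferred lifts of all arcs at once, and this removes the need to track how arcs twist about the boundary. The resulting bound has a smaller multiplicative constant, has no additive constant, and uses the stable translation distance.
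\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a connected oriented surface of finite type and let $R$ be a component of $\partial S$. Let $\varphi$ be an orientation-preserving diffeomorphism of $S$ that is the identity on $\partial S$ and is freely isotopic to a pseudo-Anosov map. By Thurston's theorem \cite{Thu86}, the mapping torus
$$M_\varphi:=\big(\mathrm{Int}(S)\times\RR\big)\big/\,(x,t+1)\sim(\varphi(x),t)$$
carries a complete hyperbolic metric of finite volume. The end corresponding to $R$ has a maximal cusp neighbourhood $C$, whose boundary is a Euclidean torus. We are interested in the shape of this torus.

\begin{definition}\label{def:skew}
Let $\gamma_\partial\in\pi_1(\partial C)$ be the class of $R\times\{0\}$, oriented as the boundary of $S$. Let $\gamma_{lat}$ be the class of the loop covered by $\{r\}\times\RR$, for $r\in R$, oriented by decreasing $t$. Up to similarity $\partial C=\mathbb C/\langle 1,\omega\rangle$, where $\gamma_\partial$ corresponds to $1$, $\gamma_{lat}$ corresponds to $\omega=\omega(\varphi,R)$, and $\mathrm{Im}\,\omega>0$. The \emph{cusp-skew} is
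$$\sk(\varphi,R):=\mathrm{Re}\,\omega(\varphi,R).$$
\end{definition}

Reversing both orientations does not change $\omega$. With our choice, composing $\varphi$ with a positive Dehn twist about $R$ adds $1$ to the cusp-skew, as it does in \cite[Section 6]{Sch24}.

We compare $\omega$ with two combinatorial invariants. The first is the fractional Dehn twist coefficient $\fD(\varphi,R)\in\mathbb Q$, recalled in section \ref{sec:fdtc}. The second comes from the connected graph $\Arc$. Its vertices are the free isotopy classes of essential simple arcs with at least one end on $R$, and two classes are adjacent if they have disjoint representatives. The \emph{translation distance} and the \emph{stable translation distance} of $\varphi$ are
$$d_{\Arc}(\varphi):=\min_\alpha d(\alpha,\varphi(\alpha)),\qquad \bar d_{\Arc}(\varphi):=\lim_{k\to\infty}\frac{d(\alpha,\varphi^k(\alpha))}{k}.$$
By the triangle inequality, the limit exists, does not depend on $\alpha$, and is at most $d_{\Arc}(\varphi)$. We prove the following.

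\begin{theorem}\label{thm:main}
For $S$, $R$ and $\varphi$ as above,
$$|\omega(\varphi,R)-\fD(\varphi,R)|\leq\big(\pi|\chi(S)|+\tfrac12\big)\cdot\bar d_{\Arc}(\varphi).$$
In particular, $|\fD(\varphi,R)-\sk(\varphi,R)|\leq 4|\chi(S)|\cdot d_{\Arc}(\varphi)$.
\end{theorem}

This contains the main theorem of Schmalian \cite[Theorem 2]{Sch24}, which is the last inequality with right-hand side $6|\chi(S)|\cdot d_{\Arc}(\varphi)+3$. The only earlier proof that we know of is the one in \cite{Sch24}. It introduces a pointed arc graph, gives its vertices twisting coordinates, and describes its edges by a case analysis. It then relates these coordinates to $\fD$ using results of Kazez and Roberts \cite{KR13}, and bounds lengths on the cusp using B\"or\"oczky's packing theorem.

We need none of these steps. The definition of $\fD$ supplies an element $\delta\in\pi_1(\partial C)$, a multiple of the degeneracy slope of \cite{GO89}, which preserves an interval $I$ of length one on the line at infinity of the fibre. On $\partial C$ this element translates by a multiple of $\omega-\fD$. Every arc has a lift ending in $I$, and for disjoint arcs such lifts are close together on the cusp. So a path in $\Arc$ bounds the translation length of $\delta$.

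The geometric ingredients are not new. Lemma \ref{lem:polygon} is a form of the pleated surface estimate of Thurston, Agol \cite{Ago00} and Lackenby \cite{Lac00}, and our proof of it follows \cite[Section 2]{FS14}. Futer and Schleimer \cite{FS14} applied that estimate along a path of arcs to bound the area and height of $\partial C$, and it is used in the same way in \cite[Lemma 18]{Sch24}. The description of $\fD$ at infinity is from Honda, Kazez and Mati\'c \cite{HKM07}. The action on the line at infinity also underlies the McShane-type formula for the cusp modulus in \cite{AMS06}. What we add is the use of $I$ to choose the lifts, together with a triangle inequality that replaces the packing theorem.

Throughout, $S$ may have punctures as well as boundary, and $\varphi$ may permute them. The proof is the same whether or not arcs are allowed to end at punctures.

\section{Background on Cusp Geometry}\label{sec:cusp}

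We use two upper half-space models, one for the fibre and one for $M_\varphi$. In both we call the last coordinate the \emph{altitude}. Write $G=\pi_1(S)$ and $\Gamma=\pi_1(M_\varphi)$, so that $G$ is a normal subgroup of $\Gamma$.

Give $\mathrm{Int}(S)=\HH^2/G$ a complete hyperbolic metric of finite area. Choose coordinates so that $\infty$ corresponds to a lift $\widetilde R$ of $R$ and $\gamma_\partial$ acts as $x\mapsto x+1$. Let $\Phi$ be the lift of $\varphi$ that fixes $\widetilde R$ pointwise. As a deck transformation of $\HH^2\times\RR$, the element $\gamma_{lat}$ is $(x,t)\mapsto(\Phi(x),t-1)$. Forgetting $t$, the group $\Gamma$ acts on $\HH^2$ by lifts of powers of $\varphi$. It therefore acts on the circle $\RR\cup\{\infty\}$, preserving the set $V$ of parabolic fixed points of $G$.

Next write $M_\varphi=\HH^3/\Gamma$, with coordinates chosen so that $\gamma_\partial$ and $\gamma_{lat}$ act on $\mathbb C\cup\{\infty\}$ as translations by $1$ and $\omega$. For $v\in V$, the stabiliser of $v$ in $G$ is peripheral, so it is also parabolic on $\HH^3$. Let $z(v)$ be its fixed point. This defines a map
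$$z\colon V\to\mathbb C\cup\{\infty\},\qquad z(\infty)=\infty,$$
which is $\Gamma$-equivariant because $G$ is normal. It is also injective: if $z(v)=z(w)$, then the stabilisers of $v$ and $w$ in $G$ commute, so $v=w$.

This section contains two classical estimates, and we prove both. The first is Shimizu's lemma.

\begin{lemma}\label{lem:horoball}
Let $H\subset\HH^3$ be the set of points of altitude greater than $1$. If $g\in\Gamma$ and $gH\cap H\neq\emptyset$, then $g$ fixes $\infty$.
\end{lemma}

\noindent{\it Proof:} The interior of $C$ lifts to a family of disjoint open horoballs. One of them consists of the points of altitude greater than some $h$, and it suffices to show that $h\leq1$. As $C$ is maximal, another horoball of the family is tangent to this one, and so is a Euclidean ball of diameter $h$. That ball is disjoint from its translate by $1$. Hence $h\leq1$. $\square$

\medskip

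An ideal triangulation of $\mathrm{Int}(S)$ has $2|\chi(S)|$ triangles and lifts to a tessellation of $\HH^2$ with vertex set $V$. The vertices joined to $\infty$ form an increasing sequence $(v_j)_{j\in\mathbb Z}$, with $v_{j+n}=v_j+1$ for some $n\geq1$.

\begin{lemma}\label{lem:polygon}
For every ideal triangulation of $\mathrm{Int}(S)$,
$$L:=\sum_{j=1}^{n}|z(v_j)-z(v_{j-1})|\leq 2\pi|\chi(S)|.$$
\end{lemma}

\noindent{\it Proof:} Replace each triangle $uvw$ of the tessellation by the ideal triangle in $\HH^3$ with vertices $z(u),z(v),z(w)$. Whenever two of the original triangles share an edge, glue their replacements along the corresponding geodesic. This gives a simply connected hyperbolic surface $\widetilde X$ with an isometric action of $G$, and a $G$-equivariant $1$-Lipschitz map $F\colon\widetilde X\to\HH^3$. The quotient $X=\widetilde X/G$ consists of $2|\chi(S)|$ ideal triangles, so it has area $2\pi|\chi(S)|$. It is complete, because small cusp neighbourhoods in $M_\varphi$ cut off tips of the triangles along horocyclic arcs that close up around each puncture.

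The triangles with a vertex at $\infty$ are vertical in $\HH^3$ and have widths $|z(v_j)-z(v_{j-1})|$. Lay them side by side in the upper half-plane, keeping widths and altitudes. By completeness this extends to an identification of $\widetilde X$ with the upper half-plane. In these coordinates $\gamma_\partial$ is translation by $L$, and $F$ preserves all altitudes greater than $L$.

It follows that $F$ never decreases altitude. Indeed, a point of altitude $y$ is at distance $\log(Y/y)$ from the point directly above it at altitude $Y>\max\{y,L\}$. Its image is then within $\log(Y/y)$ of a point of altitude $Y$, and so has altitude at least $y$.

Thus the horodisc $B\subset\widetilde X$ of points of altitude greater than $1$ is mapped into $H$. If $g\in G$ and $gB\cap B\neq\emptyset$, then $gH\cap H\neq\emptyset$, so $g$ fixes $z(\infty)$ by lemma \ref{lem:horoball}. Since $z$ is injective and equivariant, $g\in\langle\gamma_\partial\rangle$. Therefore $B/\langle\gamma_\partial\rangle$ embeds in $X$. Its area is $L$, so $L\leq2\pi|\chi(S)|$. $\square$

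\section{Background on Fractional Dehn Twist Coefficients}\label{sec:fdtc}

We recall the definition of \cite[Section 3.2]{HKM07}, stated in the universal cover $\HH^2$ of $\mathrm{Int}(S)$.

\begin{definition}\label{def:fdtc}
The complementary region of the stable geodesic lamination of $\varphi$ that contains the end $R$ is a once-punctured ideal $m$-gon, for some $m\geq1$. Its lift at $\infty$ has ideal vertices
$$\dots<q_{-1}<q_0<q_1<\dots\qquad\text{in $\RR$, with}\quad q_{j+m}=q_j+1.$$
The lift $\Phi$ acts on $\RR$ as an increasing homeomorphism that permutes these points. So there is $p\in\mathbb Z$ with $\Phi(q_j)=q_{j+p}$ for all $j$. The \emph{fractional Dehn twist coefficient} is $\fD(\varphi,R):=p/m$.
\end{definition}

In \cite{HKM07} and \cite{Sch24} the same number is read off on $R$. The points $q_j$ are the ends of the lifted prongs, and $p$ is the signed number of prongs by which $\widetilde R$ slides during a free isotopy from $\varphi$ to its pseudo-Anosov representative. The two descriptions agree because the lifted isotopy does not change the action at infinity; compare the proof of \cite[Proposition 3.1]{HKM07}. Those papers give $S$ geodesic boundary. Collapsing each lifted boundary line to a point yields our circle at infinity, and changes neither $p$ nor $m$.

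\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Call $v\in V\setminus\{\infty\}$ a \emph{foot} of a vertex $\alpha\in\Arc$ if the vertical geodesic over $v$ in $\HH^2$ projects to the geodesic representative of $\alpha$. Since $\alpha$ has an end on $R$, it has a foot. If $v$ is a foot of $\alpha$, then so is $v\pm1$, and $\Phi(v)$ is a foot of $\varphi(\alpha)$. Put $K:=\pi|\chi(S)|+\frac12$.

\begin{lemma}\label{lem:step}
Let $v$ and $w$ be feet of adjacent vertices of $\Arc$. If $|v-w|<1$, then $|z(v)-z(w)|\leq K$.
\end{lemma}

\noindent{\it Proof:} We may assume that $v<w<v+1$. Extend the two arcs to an ideal triangulation, and number the vertices joined to $\infty$ so that $v_0=v$. Then $w$ is one of $v_1,\dots,v_{n-1}$. So the polygonal path $z(v_0),\dots,z(v_n)$ runs from $z(v)$ through $z(w)$ to $z(v)+1$. By lemma \ref{lem:polygon},
$$2\pi|\chi(S)|\geq|z(w)-z(v)|+|z(v)+1-z(w)|\geq2|z(w)-z(v)|-1.\quad\square$$

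\medskip

We now restate the theorem and prove it.

\medskip

\noindent{\bf Theorem \ref{thm:main}.} For $S$, $R$ and $\varphi$ as in section \ref{sec:intro},
$$|\omega(\varphi,R)-\fD(\varphi,R)|\leq\big(\pi|\chi(S)|+\tfrac12\big)\cdot\bar d_{\Arc}(\varphi).$$
In particular, $|\fD(\varphi,R)-\sk(\varphi,R)|\leq 4|\chi(S)|\cdot d_{\Arc}(\varphi)$.

\medskip

\noindent{\it Proof:} Write $\fD=p/m$ as in definition \ref{def:fdtc}. Let $k$ be a positive multiple of $m$ and set
$$\delta:=\gamma_{lat}^{\,k}\,\gamma_\partial^{-kp/m}\in\Gamma.$$
On $\mathbb C$, this element is translation by $k(\omega-\fD)$. On $\RR$, it is an increasing homeomorphism fixing every $q_j$, so it preserves the interval $I:=[q_0,q_0+1)$. It also takes feet of any arc $\alpha$ to feet of $\varphi^k(\alpha)$.

Fix $\alpha$, and let $\alpha=\alpha_0,\dots,\alpha_N=\varphi^k(\alpha)$ be a shortest path in $\Arc$. Here $N\geq1$, since a pseudo-Anosov class fixes no essential arc. For each $i<N$ choose a foot $w_i\in I$ of $\alpha_i$. Put $w_N:=\delta(w_0)$, which is a foot of $\alpha_N$ and also lies in $I$. Any two points of $I$ differ by less than $1$, so lemma \ref{lem:step} gives
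$$k\,|\omega-\fD|=|z(w_N)-z(w_0)|\leq\sum_{i=1}^{N}|z(w_i)-z(w_{i-1})|\leq K\cdot d(\alpha,\varphi^k(\alpha)).$$
Dividing by $k$ and letting $k\to\infty$ proves the first inequality. The second follows by taking real parts, since $K\leq4|\chi(S)|$ and $\bar d_{\Arc}(\varphi)\leq d_{\Arc}(\varphi)$. $\square$

\end{document}
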